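# Little strings with and without oscillations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fivebrane throats and their $AdS_3$ limits lose their black holes when $k=(R_{AdS}/\ell_s)^2$ drops below one. Martinec has attributed this to the loss of transverse oscillations of little strings, on the evidence of D-branes in three families of backgrounds. We derive the threshold from worldsheet unitarity and open-closed duality. In any throat built on a compact $(2,2)$ SCFT, the D-branes that represent massive little strings obey a sum rule, in which the positive contributions to the number of polarizations correspond to normalizable closed string modes. For $k<1$ these strings are rigid and finite in number, and every tadpole-free collection of them has a tachyon. For $k=1$ they have at most one complex polarization. In noncompact Gepner models with $1<k<2$ we construct bound states of arbitrarily large tension $g$ with at least $2\sin(\pi/k)\,g^2-O(g)$ complex polarizations, even when the throat has no flat directions. The coefficient is optimal when there is a single normalizable mode. For an infinite class of models the construction uses only exactly marginal deformations. For the rest it assumes the standard $\Pi$-stability description of tachyon condensation.

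## 1 Introduction

String theory on $AdS_3$ with NS flux changes character when the curvature radius falls below the string scale. For $k=(R_{AdS}/\ell_s)^2>1$ the generic high energy state is a BTZ black hole, or a black fivebrane if one keeps the linear dilaton throat. For $k<1$ these solutions are not normalizable [1], and the proposed dual is a deformed symmetric product of fundamental strings [2]. The point $k=1$ is thus an instance of the string/black hole correspondence [3].

Black fivebrane entropy is usually ascribed to little strings [4], so one would like to see the transition in the little strings themselves. Martinec [5], building on [6,7], proposed a way to do so. When the fivebranes are slightly separated, nonabelian little strings become D-branes, called W-strings. In three families of backgrounds, each with one minimal model and a torus $\mathbb T^d$, the simplest W-strings oscillate along the torus. The families with $d=4,2$ have $k\ge1$. The family with $d=0$ has $k<1$, and there a closed chain of W-strings is also tachyonic. This suggested that little strings lose their oscillations, and hence their Hagedorn entropy, exactly at $k=1$.

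Later work has extended the long string CFT across the transition [8,9] and revisited the correspondence for fivebranes [10]. To our knowledge, however, the evidence about W-string oscillations still consists of these three families, and it leaves a gap. The oscillations come from the torus, whereas the existence of black holes depends only on $k$. Infinitely many backgrounds have $d=0$ and $k>1$, including those used in [5] to flow through the transition, and their simplest W-strings are rigid.

Here we show that the oscillations are governed by $k$. Sections 2 and 3 describe the general supersymmetric throat and the light modes of its W-strings. Let $n_B$ be the number of massless complex scalars on a single W-string, and let $g$ be its tension, measured by the boundary entropy in the compact SCFT. Section 4 derives a sum rule relating the two, and sections 5 and 6 establish the following results at tree level.

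1. **For $k<1$**, every W-string has $n_B=0$, and its bosonic modes obey $\alpha'm^2\ge 2(1-k)/k$. There are finitely many such strings. Every nonempty tadpole-free collection of them has a tachyon with $\alpha'm^2\le-(1-k)/k$.

2. **For $k=1$**, every W-string has $n_B\le1$. The bound is attained in every noncompact Gepner model.

3. **For $1<k<2$**, every noncompact Gepner model has W-strings with $g\to\infty$ and
$$n_B\ \ge\ 2\sin(\pi/k)\,g^2-O(g).\tag{1.1}$$
All these modes are moduli. If the throat has only one normalizable chiral deformation, every W-string obeys $n_B\le1+2\sin(\pi/k)\,g^2$, so the coefficient is sharp. Quadratic growth persists for $k\ge2$.

The upper bounds hold for any compact SCFT and any BPS boundary state in it, rational or not. For an infinite class of models, (1.1) follows from marginal deformations alone. For the others we assume the properties of $\Pi$-stability stated in section 6.3. Section 7 discusses the consequences for entropy.

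Several ingredients have mathematical precedents. The signs in our sum rule are those of Steenbrink's signature formula for quasi-homogeneous singularities [11]. The finiteness for $k<1$ parallels the characterization of Dynkin quivers by global dimension less than one [12]. Stable objects with large moduli spaces were constructed in [13] for certain fractional Calabi-Yau categories, by a method specific to charge lattices of rank two. Our construction works in any rank.

## 2 Noncritical fivebrane throats

The Coulomb branch backgrounds of wrapped fivebranes that we consider are [14]
$$\mathbb R^{1,1}\times\Big(\frac{SL(2,\mathbb R)_k}{U(1)}\times\mathcal M\Big)\Big/\Gamma .\tag{2.1}$$
Here $\mathcal M$ is a compact unitary $(2,2)$ SCFT with rational R-charges, invariant under spectral flow. The cyclic group $\Gamma$ projects onto integer total R-charge. Adding fundamental strings turns the bottom of the throat into $AdS_3$ at the same level $k$.

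The cigar has $c/3=\hat c_L=1+2/k$. Criticality then fixes $\hat c=c_{\mathcal M}/3$ to be
$$\hat c=3-\frac2k .\tag{2.2}$$
Thus $k=1$ corresponds to $\hat c=1$, and $k=2$ to $\hat c=2$.

By a *noncompact Gepner model* we mean the case
$$\mathcal M=(\mathbb T^2)^{d/2}\times\mathcal M_{\kappa_1}\times\dots\times\mathcal M_{\kappa_r},\qquad \hat c=\frac d2+\sum_i\Big(1-\frac2{\kappa_i}\Big),\tag{2.3}$$
where $\mathcal M_\kappa$ is an ADE minimal model with Coxeter number $\kappa\ge3$. The three families of [5] are of type A with $r\le1$.

In the FZZ dual description, the throat is capped by the superpotential $\mu\,e^{-k\mathsf X}$, where $\rho={\rm Re}\,\mathsf X$ is the radial coordinate. Each chiral primary $\mathcal O$ of $\mathcal M$ with left and right R-charge $Q$ gives a marginal deformation $\mathcal O\,e^{-k(1-Q)\mathsf X}$. Since $e^{-2\Phi}\sim e^{2\rho}$, this deformation is normalizable precisely when [14,15]
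$$Q+\frac1k<1 .\tag{2.4}$$

The first mode to become normalizable as $k$ increases is $\mu$ itself, with $Q=0$. It has the same radial profile as the winding condensate of the Euclidean black fivebrane. The condition (2.4) at $Q=0$ is therefore the criterion of [1] for the existence of black holes.

## 3 W-strings as D-branes

A W-string fills $\mathbb R^{1,1}$ and sits at the tip of the cigar. We describe it as the identity brane of the cigar [16] times a boundary state $a$ of $\mathcal M$. We allow any unitary A-type $N=2$ boundary state with discrete spectrum which is BPS, meaning that its open strings have integer R-charge.

The W-strings of [5] are the case in which $a$ is a Cardy state of a minimal model times a point on $\mathbb T^d$. We T-dualize one circle of each $\mathbb T^2$, so that the point becomes an A-brane.

The tension is a common constant times $g_a=\langle0|a\rangle$. The preserved supersymmetry is labelled by a phase $\phi_a$, defined modulo 2, and the antibrane has phase $\phi_a+1$. We write $Z_a=g_ae^{i\pi\phi_a}$. A brane is *elementary* if its open string vacuum is unique. Statements about a single W-string always refer to elementary branes.

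### 3.1 The open string spectrum

Let $\mathcal H_{ab}$ be the NS open string space of $\mathcal M$. Its R-charges have the form
$$Q=p+\phi_b-\phi_a,\qquad p\in\mathbb Z .\tag{3.1}$$
By unitarity, its chiral primaries obey [17]
$$0\le Q\le\hat c .\tag{3.2}$$

The open strings of the identity brane fill the $N=2$ vacuum module $V$. Inserting $e^{2\pi inJ_0}$ in the closed channel produces $n$ units of spectral flow $U$ in the open channel. After the projection by $\Gamma$, the full internal spectrum is therefore
$$\bigoplus_{n\in\mathbb Z}U^n\big(V\otimes\mathcal H_{ab}\big),\tag{3.3}$$
as found in [16] for minimal models. The GSO projection keeps odd $p$, and a state of weight $h$ has $\alpha'm^2=h-\frac12$.

We need the chiral primaries in (3.3). The module $V$ is generated without $G^\pm_{-1/2}$, so a state of charge $q$ in it has
$$h\ge\tfrac12|q|(|q|+2).\tag{3.4}$$
Set $s=|n-\frac12|$. After $n$ units of flow this state has
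$$L_0-\tfrac12J_0=h+(n-\tfrac12)q+\tfrac12\hat c_L\,n(n-1)\ \ge\ \tfrac12|q|(|q|+2-2s)+\tfrac12\hat c_L(s^2-\tfrac14).\tag{3.5}$$
For $s\ge\frac32$ the first term on the right is at least $-\frac12(s-1)^2$. Since $\hat c_L>1$, the sum is positive. For $s=\frac12$, the left side vanishes only on the vacuum.

Only two sectors therefore contain chiral primaries:

- The sector $n=0$ gives the chiral primaries of $\mathcal H_{ab}$.
- The sector $n=1$ gives one of charge $4-Q$ for each chiral primary of charge $Q$ in $\mathcal H_{ba}$.

This is the worldsheet form of a Calabi-Yau completion; compare [18].

States of the second kind have charge at least $4-\hat c>1$. Hence all massless scalars and all chiral tachyons belong to $\mathcal M$, and turning them on never takes us out of our class of branes.

### 3.2 Massless modes

W-strings with a common phase carry a $(0,2)$ quiver gauge theory. Chiral primaries of $\mathcal M$ with charge $0$, $1$ and $2$ give vector, chiral and Fermi multiplets respectively [19].

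On an elementary W-string, let $n_B$ and $n_F$ be the numbers of chiral and Fermi multiplets. The string then has $2n_B$ real transverse polarizations. Including the gaugino, its massless fields have
$$c_R=3n_B,\qquad c_L=2n_B+n_F+1 .\tag{3.6}$$
For the branes of [5] with $d=4,2,0$, one finds $(n_B,n_F)=(2,1),(1,0),(0,0)$.

For $k<2$, the bound (3.2) excludes Fermi multiplets, so the gauge theory has no F-terms. Every small solution of the D-term equations is then a supersymmetric vacuum. We use the standard identification of such vacua with exactly marginal deformations of the boundary state [20]. The deformed brane is elementary when only the overall $U(1)$ is unbroken.

## 4 A sum rule for little string polarizations

### 4.1 The index in the closed channel

Define $\chi(a,b)=\sum(-1)^p$, summed over the chiral primaries of $\mathcal H_{ab}$. For an elementary brane,
$$\chi(a,a)=1-n_B+n_F .\tag{4.1}$$
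It is well known that this index is a bilinear in RR charges [21]. We rederive the formula, because everything below depends on its phases.

Open-closed duality in $\mathcal M$, with $\tilde\tau=-1/\tau$, reads
$${\rm Tr}_{\mathcal H_{ab}}\,e^{2\pi i\tau(L_0-\hat c/8)}e^{2\pi izJ_0}=e^{-i\pi\hat cz^2/\tau}\,\langle a|e^{2\pi i\tilde\tau(L_0-\hat c/8)}e^{2\pi i(z/\tau)J_0}|b\rangle .\tag{4.2}$$
Put $z=-(1+\tau)/2$. On the left, states with $L_0>J_0/2$ cancel in pairs related by $G^+_{-1/2}$. Removing a common factor $e^{-i\pi\hat c\tau/4}$, we obtain
$$\sum_{\rm chiral}e^{-i\pi Q}=e^{-i\pi\hat c/2}\,\langle a|e^{2\pi i\tilde\tau(L_0+J_0/2)}e^{-i\pi J_0}|b\rangle .\tag{4.3}$$

Now send $\tilde\tau\to i\infty$. Only antichiral closed string primaries with equal left and right charges survive. Let $|\alpha\rangle$ be an orthonormal basis of these, with charges $-Q_\alpha$. By spectral flow, $\Pi_\alpha(a)=e^{i\pi\phi_a}\langle\alpha|a\rangle$ are the RR charges of the brane. Using (3.1),
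$$\chi(a,b)=\sum_\alpha e^{i\pi(Q_\alpha-\hat c/2)}\,\overline{\Pi_\alpha(a)}\,\Pi_\alpha(b).\tag{4.4}$$
We extend $\Pi$, $Z$ and $\chi$ linearly to real combinations of branes.

For $\hat c>0$, two terms in (4.4) are universal. The vacuum has $\Pi_0=Z$. The other is the unique state with $Q_\alpha=\hat c$, which we label "top".

To evaluate the top term, shift $z\to z+1$ in (4.2). The left side is multiplied by $e^{2\pi i(\phi_b-\phi_a)}$. On the right, the vacuum term becomes a term with $(L_0,J_0)=(\hat c/2,-\hat c)$. Comparing coefficients gives $\overline{\Pi_{\rm top}(a)}\,\Pi_{\rm top}(b)=Z_a\bar Z_b$, so we may take $\Pi_{\rm top}=\bar Z$.

By (2.2), these two terms contribute
$$-2\,{\rm Im}\big(e^{i\pi/k}\,\bar Z_aZ_b\big)\tag{4.5}$$
to $\chi(a,b)$.

### 4.2 Polarizations from normalizable modes

Set $a=b$ in (4.4) and take the real part. With (2.2), (3.6) and (4.1), this gives the sum rule
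$$\boxed{\ c_R-c_L=n_B-n_F-1=\sum_\alpha\sin\!\Big[\pi\Big(Q_\alpha+\frac1k\Big)\Big]\,|\Pi_\alpha|^2\ }\tag{4.6}$$

Both the spectrum of $Q_\alpha$ and the coefficient are symmetric under $Q\to\hat c-Q$, so it is enough to examine $Q\le\hat c/2$. In that range $0<Q+1/k\le\frac32$. The coefficient is therefore positive exactly when (2.4) holds. *The positive terms in the sum rule correspond to the normalizable chiral deformations of the throat.* This is why W-strings and black holes have the same threshold.

Suppose that $\hat c>0$, that $k<2$, and that no $Q_\alpha$ satisfies $0<Q_\alpha<1-1/k$. Then $n_F=0$, and all terms in (4.6) other than the universal pair are nonpositive. Thus
$$n_B\ \le\ 1+2\sin(\pi/k)\,g^2 .\tag{4.7}$$
The condition on $Q_\alpha$ is automatic for $k\le1$. For $k>1$ it says that $\mu$ is the only normalizable mode in (2.4). Examples with $d=0$ are $(\kappa_i)=(3,7),(4,5),(5,5),(6,6)$ and $(3,3,3,3)$.

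## 5 Below the correspondence transition

For $k<1$ we have $\hat c<1$. Unitarity then requires $\hat c=1-2/\kappa$ with integer $\kappa\ge2$ [22], so that $1/\kappa=(1-k)/k$.

### 5.1 Rigidity and the mass gap

By (3.2) there are no chiral primaries of charge one. No W-string, and no stack of mutually BPS W-strings, has a massless scalar.

To find the gap, recall that the unitary NS representations at this central charge have [22]
$$h=\frac{l(l+2)-m^2}{4\kappa},\qquad Q=\frac m\kappa,\qquad |m|\le l\le\kappa-2,\quad l-m\ \text{even}.\tag{5.1}$$
The charges in $\mathcal H_{aa}$ are integers, so $m=0$ and $l$ is even. Consider a state in (3.3) with odd total charge. Let $q_1,q_2$ be its charges in $V$ and $\mathcal H_{aa}$ before the flow.

First let $n=0$. If $q_1\ne0$, then $h\ge\frac32$ by (3.4). If $q_1=0$, then $q_2$ is odd. Such a state lies at level at least $\frac32$ when $l=0$, and at level at least $\frac12$ when $l\ge2$. In every case $h\ge\frac12+2/\kappa$.

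Next let $n\ne0$. The total charge is $q+4n$, where $q=q_1+q_2$. If $|q+4n|\ge3$, unitarity gives $h\ge\frac32$. Otherwise $|q+4n|=1$ and $|q|\ge3$. By (3.4) and the Sugawara bound in $\mathcal M$, the weight before the flow is at least
$$\tfrac12|q_1|(|q_1|+2)+\tfrac12q_2^2\ \ge\ \tfrac14(|q|+1)^2-\tfrac12 .$$
The flow adds $(1-q^2)/8$, so $h\ge(q^2+4|q|-1)/8\ge\frac52$.

All bosonic modes therefore obey
$$\alpha'm^2\ \ge\ \frac2\kappa=\frac{2(1-k)}k .\tag{5.2}$$
Equality holds on any Cardy brane whose spectrum contains $l=2$. The only massless field on the string is the gaugino, which is the goldstino of the broken supersymmetry.

For any real combination $\gamma$ of branes, (4.4) gives
$$\chi(\gamma,\gamma)=\sum_\alpha\cos\!\big[\pi(Q_\alpha-\hat c/2)\big]\,|\Pi_\alpha(\gamma)|^2 .\tag{5.3}$$
This form is positive definite for $\hat c<1$. It is integer valued on brane charges, which therefore form a lattice. Elementary branes have $\chi(a,a)=1$, so they realize finitely many charges.

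Two elementary branes with the same charge have the same phase and $\chi(a,a')=1$. They are then connected by an operator of weight zero, and so coincide. Hence there are finitely many W-strings, in agreement with the ADE root systems found for Cardy branes in [16,23].

### 5.2 Instability

A W-string fills the noncompact flat directions, so its RR tadpole must be cancelled by other branes. For a collection with total charge $\gamma=\sum_ia_i$, the gauge anomaly on a stack of branes $b$ is proportional to $\chi(\gamma,b)+\chi(b,\gamma)$ [19]. Tadpole cancellation requires this to vanish for every probe $b$ [24]. In particular,
$$0=\chi(\gamma,\gamma)=\sum_{i,j}\chi(a_i,a_j).\tag{5.4}$$

The diagonal terms equal one, so some $\chi(a_i,a_j)$ is negative. That pair has a chiral primary with odd $p$, which survives the GSO projection. By (3.2), its mass obeys
$$\alpha'm^2=\frac{Q-1}2\ \le\ \frac{\hat c-1}2=-\frac{1-k}k .\tag{5.5}$$
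Thus the instability seen in [5] for one closed chain afflicts every consistent collection of W-strings, in every throat (2.1) with $k<1$.

## 6 At and above the correspondence transition

For $k\ge1$ the sum rule allows oscillations, but we must show that oscillating W-strings exist. We now specialize to the models (2.3).

The obvious candidates are *product branes*, made from one Cardy state in each minimal model and one straight line in each $\mathbb T^2$. These have $n_B=d/2$ regardless of $k$. The new oscillations will come from their bound states.

Call a model *linked* if $d=0$ and the following graph is connected: its vertices are the minimal model factors, and two are joined when $\gcd(\kappa_i,\kappa_j)>1$. All the models $(\kappa,\kappa)$ are linked, for instance.

### 6.1 A charge that couples only to the black hole mode

The sum rule suggests looking for a real combination $\gamma_*$ of branes with
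$$\Pi_0(\gamma_*)=\Pi_{\rm top}(\gamma_*)=1,\qquad\Pi_\alpha(\gamma_*)=0\ \text{ otherwise}.\tag{6.1}$$
This is the analogue of an attractor charge, and the expectation that such charges are carried by stable branes goes back to [25]. By (4.5), every brane $a$ satisfies
$$\chi(a,\gamma_*)=-2g_a\sin\!\big[\pi(1/k-\phi_a)\big].\tag{6.2}$$
We will write $\gamma_*$ as a positive combination of product branes with nearly equal phases.

The Cardy branes of $\mathcal M_\kappa$ are labelled by a node $x$ of the Dynkin diagram and by $m\in\mathbb Z_{2\kappa}$. The parity of $m$ matches the color of $x$ in a two-coloring of the diagram. Their phases and charges are [23]
$$\phi=\frac m\kappa,\qquad\Pi_{(\ell)}(x,m)=\frac{\psi_x^{(\ell)}\,e^{i\pi\ell m/\kappa}}{\sqrt{\sin(\pi\ell/\kappa)}} .\tag{6.3}$$
Here $\ell$ runs over the exponents, with $Q=(\ell-1)/\kappa$, and the $\psi^{(\ell)}$ are orthonormal eigenvectors of the adjacency matrix. The vector $\psi^{(1)}$ is positive, and $\psi^{(\kappa-1)}$ differs from it by a sign on the odd nodes.

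Fix $m$ and sum the branes $(x,m)$ with weights $\psi^{(1)}_x$. The vector of weights is $\frac12(\psi^{(1)}+(-1)^m\psi^{(\kappa-1)})$, so only $\ell=1$ and $\ell=\kappa-1$ survive. After a positive rescaling we obtain a combination $u(\phi)$ with
$$\Pi_0=e^{i\pi\phi},\qquad\Pi_{\rm top}=e^{-i\pi\phi},\qquad\text{all other charges zero}.\tag{6.4}$$
For $\phi\in\frac1\kappa\mathbb Z$ it consists of branes with phase exactly $\phi$.

For any other $\phi$, we define $u(\phi)$ as the positive combination of the two neighboring $u$'s that satisfies (6.4). Its constituents have phases within $1/\kappa$ of $\phi$.

On $\mathbb T^2$ there are no charges besides $\Pi_0$ and $\Pi_{\rm top}$, and straight lines have dense phases. There $u(\phi)$ can be built from lines with phases arbitrarily close to $\phi$.

Now consider a tensor product $\bigotimes_iu_i(\phi_i)$ with $\sum_i\phi_i=0$. Its nonzero charges are labelled by the subset $I$ of factors in which one chooses $\Pi_0$ rather than $\Pi_{\rm top}$. They equal
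$$\exp\Big(2\pi i\sum_{i\in I}\phi_i\Big).\tag{6.5}$$
We obtain $\gamma_*$ by averaging over the $\phi_i$ so that (6.5) cancels for every proper nonempty $I$. For $1\le k<2$ there are three cases.

* **Linked models.** Average over the finite group of tuples $\phi_i\in\frac1{\kappa_i}\mathbb Z$ with zero sum, modulo integer tuples. Given $I$, there are $i\in I$ and $j\notin I$ such that $\kappa_i,\kappa_j$ have a common divisor $t>1$. The tuple whose only nonzero entries are $\phi_i=-\phi_j=1/t$ shows that (6.5) is a nontrivial character, so its average vanishes. All constituents have phase zero.

* **Other models with $d=0$.** Single out a factor with the largest $\kappa$. This is at least 4, since a model with all $\kappa_i=3$ is linked. Average the other $\phi_i$ independently over $\frac1{\kappa_i}\mathbb Z/\mathbb Z$, and fix the remaining phase by the constraint. Either $I$ or its complement omits the distinguished factor, so (6.5) averages to zero. All constituents have $|\phi|\le\frac14$.

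* **Models with $d=2$.** Do the same with the torus as the distinguished factor. The phases of the constituents can be made arbitrarily small.

In every case we have found finitely many product branes $e$ such that
$$\gamma_*=\sum_e\lambda_e\,e,\qquad\lambda_e>0,\qquad|\phi_e|\le w,\qquad 2w\le\frac1k .\tag{6.6}$$
For linked models, $w=0$.

### 6.2 The correspondence point $k=1$

At $k=1$ the bound (4.7) reads $n_B\le1$, for any $\mathcal M$. The noncompact Gepner models with $k=1$ are $\mathbb T^2$, where a straight line saturates the bound, and $(\kappa_i)=(3,3,3),(4,4),(3,6)$. The latter are all linked.

For these, form the quiver whose nodes are the distinct branes in (6.6). Draw an arrow $e\to e'$ for each chiral primary of charge one in $\mathcal H_{ee'}$. A node $e$ with no outgoing arrow would have $\chi(e,\gamma_*)=\lambda_e>0$, whereas (6.2) gives zero. Every node thus has an outgoing arrow, and the quiver contains an oriented cycle.

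Give the links of a shortest cycle expectation values of equal magnitude. This solves the D-terms and leaves only the overall $U(1)$. The result is an elementary W-string with one complex modulus, the product of the link fields. The bound is therefore saturated in these models too, although they have no torus factor.

### 6.3 Forming bound states

Let $1<k<2$. We start with the collection
$$\gamma_N=\sum_e\lceil N\lambda_e\rceil\,e=N\gamma_*+O(1),\qquad N\to\infty,\tag{6.7}$$
and let it bind by two moves.

*Merging.* Suppose that two or more distinct constituents of equal phase form an oriented cycle of massless scalars. We merge them into one elementary brane, as in section 6.2. We also merge two copies of any constituent with $n_B\ge2$. To do so, give two adjoint scalars expectation values proportional to the Pauli matrices $\sigma_1$ and $\sigma_3$. This is D-flat and breaks $U(2)$ to $U(1)$. Merging preserves the phase, the total charge and the total tension.

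*Condensation.* If $0<\phi_a-\phi_b<1$, a chiral primary of $\mathcal H_{ab}$ with $p=1$ is a tachyon, and we let it condense. Here we assume two standard properties of $\Pi$-stability [20,26]:

- **(Π1)** The endpoint is a collection of BPS branes with the same total charge, strictly smaller total tension, and phases in $[\phi_b,\phi_a]$.
- **(Π2)** The charges of BPS branes lie in a lattice and satisfy $\|\Pi(a)\|\le Cg_a$ for a constant $C$.

These express the Harder-Narasimhan and support properties. Stability conditions on tensor products of type A categories have recently been constructed in [27].

Linked models need neither assumption. All their constituents have phase zero, so condensation never occurs. Every merged brane has charge $\sum n_e\,e$ and tension $\sum n_eg_e$ with integers $n_e\ge0$, so the inequality in (Π2) is automatic.

The process terminates. Merging lowers the number of constituents, and condensation lowers the total tension. By (Π2), only finitely many values of the total tension lie below the initial one. We end with a collection of elementary branes of total charge $\gamma_N$, with phases in $[-w,w]$, to which neither move applies.

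### 6.4 Counting polarizations

We now show that one brane in the final collection has many moduli. The argument adapts the idea behind the canonical decomposition of quiver representations [28].

Consider the constituents of largest phase. The massless scalars between distinct ones form no oriented cycle. Hence one of them, $a$, has no arrow to any different brane of that phase. We claim that $\chi(a,b)\ge0$ for every other constituent $b$.

* If $\phi_b<\phi_a$, then $0<\phi_a-\phi_b\le1/k<1$. Since $\hat c<2$, (3.1) and (3.2) allow only $p=1,2$. The value $p=1$ would permit condensation, so only $p=2$ occurs.
* If $\phi_b=\phi_a$ and $b$ differs from $a$, only $p=0,1$ are allowed. The value $p=1$ is excluded by the choice of $a$.
* If $b$ is a second copy of $a$, then $n_B\le1$, since the two have not merged. Thus $\chi(a,b)=1-n_B\ge0$.

Summing over the constituents gives $\chi(a,a)\le\chi(a,\gamma_N)$. By (4.4) and the inequality in (Π2), the rounding in (6.7) changes $\chi(a,\gamma_N)$ by $O(g_a)$, uniformly in $N$. Using (4.1) and (6.2), we find
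$$n_B-1\ \ge\ 2Ng_a\sin\!\big[\pi(1/k-\phi_a)\big]-O(g_a).\tag{6.8}$$

To eliminate $N$, start from $\sum_bZ_b=N+O(1)$. Multiply by $e^{i\pi(1/k-\phi_a)}$ and take the imaginary part:
$$N\sin\!\big[\pi(1/k-\phi_a)\big]+O(1)=\sum_bg_b\sin\!\big[\pi(1/k-\phi_a+\phi_b)\big]\ \ge\ g_a\sin(\pi/k).\tag{6.9}$$
The inequality holds because $0\le\phi_a-\phi_b\le1/k<1$ makes every term in the sum nonnegative. Combining (6.8) and (6.9),
$$\boxed{\ n_B\ \ge\ 2\sin(\pi/k)\,g_a^2-O(g_a)\ }\tag{6.10}$$

It remains to check that $g_a\to\infty$. Since $\phi_a$ is the largest phase and $Z(\gamma_N)=N+O(1)$, we have $-O(1/N)\le\phi_a\le1/(2k)$. The sine in (6.8) is therefore bounded below by a positive constant. On the other hand, (4.6) gives $n_B-1\le C^2g_a^2$. Together with (6.8), this forces $g_a\ge{\rm const}\cdot N$.

This establishes (1.1). There are no F-terms, so all $n_B$ modes are moduli. In the models where (4.7) applies, these W-strings have $n_B/g^2\to2\sin(\pi/k)$, which is the largest possible limit.

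For $k\ge2$, choose a subproduct $\mathcal M'$ of (2.3) with $1<\hat c'<2$. If $d=0$, add minimal models one at a time until $\hat c'$ exceeds one. If $d>0$, take one $\mathbb T^2$ and one minimal model. Construct the branes (6.10) in $\mathcal M'$, and tensor them with a fixed product brane in the remaining factors. Their moduli survive and their tensions are rescaled by a constant, so the number of moduli again grows as $g^2$.

The only model without such a subproduct is $\mathcal M=\mathbb T^4$. There quadratic growth is the familiar property of D1-D5 bound states.

### 6.5 An example

Take $(\kappa_i)=(3,3,3,3)$, which has $d=0$ and $k=\frac65$. Each factor has six branes $m\in\mathbb Z_6$, with $g^2=1/\sqrt3$ by (6.3), and $m+3$ is the antibrane of $m$. Up to this identification, the only chiral primary besides the identity runs from $m$ to $m+1$ and has charge $\frac13$.

There are 27 product branes of phase zero, each with $g=\frac13$. They are labelled by $(m_i)\in\mathbb Z_3^4$ with $\sum m_i=0$. A massless scalar uses the charge $\frac13$ operator in three of the four factors. The quiver is thus connected, with four arrows entering and four leaving each node, for a total of 108.

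Take $N$ copies of each brane, so that $g=9N$. Set every link field equal to a generic unitary matrix, times a common small constant. The D-terms vanish and only the overall $U(1)$ survives. Subtracting the eaten fields,
$$n_B=108N^2-(27N^2-1)=1+81N^2=1+g^2 .\tag{6.11}$$
Since $2\sin(5\pi/6)=1$, this direct count of open strings saturates (4.7) for every $N$. Each of the 27 constituents is rigid.

## 7 Little string entropy and the correspondence transition

At weak string coupling the massless fields on a W-string are free. By (3.6), their entropy per unit length at temperature $T$ is $s=\frac\pi6(5n_B+n_F+1)\,T$. Our results then give
$$
\begin{aligned}
k<1:&\qquad s=\tfrac\pi6\,T&&\text{for every W-string},\\
k=1:&\qquad s\le\pi T&&\text{for every W-string},\\
1<k<2:&\qquad s\ge\tfrac{5\pi}3\big[\sin(\pi/k)\,g^2-O(g)\big]\,T&&\text{for the bound states of section 6}.
\end{aligned}\tag{7.1}
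$$
The first line is the contribution of the goldstino alone.

This confirms the threshold proposed in [5] and identifies its cause. A torus contributes a fixed number of polarizations to a product brane, but oscillations do not require a torus. Once the mode $\mu$ is normalizable, rigid W-strings can bind into strings of arbitrarily large central charge, and the same normalizability condition admits black holes. The approach from below is also visible, since the gap (5.2) closes linearly as $k\to1$.

Three limitations remain. First, we have constructed oscillating W-strings only in the models (2.3), and the construction assumes (Π1) and (Π2) unless the product used is linked. Second, the heavy strings of section 6 carry tadpoles and must be accompanied by branes of compensating charge. This does not change their tree level spectrum, but we have not determined the lifetime of the combined system.

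Third, we have not reproduced the coefficient of the black hole entropy. Extrapolating (7.1) to $g\sim1/g_s$ and $T\sim1/\ell_s$, where $g_s$ is the coupling at the tip, gives $s\sim1/(g_s^2\ell_s)$. This is the order of the entropy density of a black fivebrane whose horizon just covers the tip. It is only an estimate, since open string perturbation theory fails in that regime.
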